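\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Freely braided elements and the persistence of braid moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Green and Losonczy that an element
$w$ of a simply laced Coxeter group has at most $2^{N(w)}$ commutation
classes, with equality if and only if $w$ is freely braided. Both directions
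of the equality case come from one observation about words: a long braid move
that is available up to commutations stays available after a different long
braid move exactly when the two moves are disjoint. The argument extends to
all Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Matsumoto and Tits, braid moves connect all the reduced
expressions for an element $w$ of a Coxeter group. If only commutations are
allowed, the expressions fall into commutation classes. In the simply laced
case, each of the other moves reverses three roots $\al,\al+\be,\be$ in the
root sequence of an expression. Let $N(w)$ be the number of triples that arise
in this way. Green and Losonczy \cite{GL1} call $w$ ``freely braided'' if no
two of these triples meet. They proved that $w$ has at most $2^{N(w)}$
commutation classes, that freely braided elements attain the bound, and that in
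type $A$ no other element does. They removed the restriction to type $A$ in
\cite{GL2}, and Denoncourt \cite[\S5.3]{D} extended the theorem to arbitrary
Coxeter groups.

These works treat the two directions of the equality case by separate
arguments. To show that the bound is attained, one studies orthogonality
between the members of a triple and the roots lying between them, and then
builds an expression in which all the triples are consecutive at once
\cite[\S4.2]{GL1}. For the converse, one finds several triples whose orders
cannot be prescribed independently. This takes six cases in \cite{GL1}, and a
root of maximal height together with three cases in \cite{GL2}. The proof in
\cite{D} has the same two parts, and rests on a theory of dihedral subsystems.

In this paper, one lemma replaces both arguments. We call a triple ``ready'' if
its letters are $s,t,s$ and all the other letters between them commute with
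$s$. Lemma~\ref{persist} says that a braid move destroys the readiness of a
triple exactly when it is a long move at a different triple meeting the given
one. This is checked by looking at the letters. It follows that $w$ is freely
braided exactly when every triple is always ready. The sorting argument that
gives the upper bound shows that this is also the condition for equality. We
need no partial orders on roots, no heights, no biconvexity and no analysis of
the roots orthogonal to a triple. The expressions in which all triples are
consecutive are obtained afterwards, as a corollary.

The notation and a calculation with words of length two and three are in \S2.
The two lemmas are in \S3, and the theorem is deduced in \S4 for all simply
laced types. Only the textbook facts of \S2.1 are assumed. In \S5, which is not
needed for the simply laced case, we adapt the proof to arbitrary Coxeter
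groups.

Several ingredients come from earlier work. The calculation in \S2.2 is
essentially \cite[Proposition 3.1.1]{GL1}. The idea of the upper bound, which
is to record the order of each triple, is that of \cite[Proposition 3.2.2 and
Theorem 4.1.1]{GL1}. Lemma~\ref{sort}(b) has counterparts in the theory of
higher Bruhat orders \cite{Z,BCL}. A ready triple is a convex chain labelled
$s,t,s$ in a heap, as in Stembridge's criterion for full commutativity
\cite{S}, and the stability of such a pattern under commutations is used in
\cite[Lemma 3.2.1]{GL2}. Our contribution is to follow this pattern through
long moves and to derive the whole equality case from its behaviour.

\section{Preliminaries}

\subsection{Words and roots}

Until \S5, $(W,S)$ is a simply laced Coxeter system: the order $m(s,t)$ of $st$
is $2$ or $3$ for distinct $s,t\in S$. We say that the letters $s$ and $t$
\emph{commute} only when $m(s,t)=2$. Subwords always consist of consecutive
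letters. A \emph{short move} replaces a subword $(s,t)$ by $(t,s)$, where
$m(s,t)=2$. A \emph{long move} replaces $(s,t,s)$ by $(t,s,t)$, where
$m(s,t)=3$. Both are called \emph{braid moves}. Words related by a sequence of
short moves are \emph{commutation equivalent}, and the resulting classes are
the \emph{commutation classes}.

Fix $w\in W$. From now on, an \emph{expression} means a reduced expression for
$w$. The theorem of Matsumoto and Tits \cite[Theorem 3.3.1]{BB} states that any
two expressions are related by a sequence of braid moves.

The real vector space with basis $\{\al_s:s\in S\}$ has a symmetric bilinear
form given by $B(\al_s,\al_t)=-\cos(\pi/m(s,t))$. The group $W$ acts on this
space by $sv=v-2B(v,\al_s)\al_s$, preserving $B$. The \emph{roots} are the
images of the $\al_s$ under $W$. Each root is \emph{positive} or
\emph{negative}, according to the common sign of its nonzero coefficients.
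Write $\Phi(w)$ for the set of positive roots that $w$ makes negative.

To position $i$ of an expression $(s_1,\dots,s_n)$ we attach the root
\[
s_ns_{n-1}\cdots s_{i+1}(\al_{s_i}),
\]
and we call $s_i$ the \emph{letter} of this root in the expression. These $n$
roots are distinct and make up $\Phi(w)$ \cite[\S5.6, Exercise 1]{H}. Each
expression therefore arranges $\Phi(w)$ from left to right. Read backwards, the
arrangement is the root sequence of \cite{GL1}. It determines the expression,
since one can recover $s_n,s_{n-1},\dots$ in turn.

\subsection{Contractible triples}

The next definition is from \cite{GL1}.

\begin{definition}
An \emph{inversion triple} is a set $\{\al,\al+\be,\be\}\subseteq\Phi(w)$. It
is \emph{contractible} if its roots occupy consecutive positions in some
expression. We write $\mathcal I(w)$ for the set of contractible triples and
$N(w)$ for their number. The element $w$ is \emph{freely braided} if no two
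members of $\mathcal I(w)$ meet.
\end{definition}

\begin{proposition}\label{calc}
The following hold in any expression.
\begin{enumerate}
\item[(a)] Two adjacent roots are orthogonal if and only if their letters
commute.
\item[(b)] Three consecutive roots form an inversion triple if and only if
their letters are $(s,t,s)$ with $m(s,t)=3$.
\item[(c)] A braid move reverses the roots of the subword on which it acts, and
leaves the other roots in place.
\item[(d)] Any two roots of a contractible triple are nonorthogonal and
determine the third.
\end{enumerate}
\end{proposition}

\begin{proof}
A braid move preserves the product of its subword, so it does not affect the
roots outside that subword. The letters to the right of a subword act on all of
its roots by the same linear isometry, so we may calculate as if they were
absent.

The word $(s,t)$ has roots $t\al_s,\al_t$, and
$B(t\al_s,\al_t)=\cos(\pi/m(s,t))$. This proves (a). If $m(s,t)=2$, these roots
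are $\al_s,\al_t$. A reduced word $(u,t,s)$ has roots $st\al_u,s\al_t,\al_s$.
If $u\ne s$, only the first involves $\al_u$, and the three are linearly
independent. If $u=s$, then $m(s,t)=3$ and the roots are
$\al_t,\al_s+\al_t,\al_s$. This proves (b), and interchanging $s$ and $t$
gives (c).

Any two roots $\ga,\delta$ in the last list satisfy
$B(\ga,\delta)=\pm\frac12$, and the third is
$\pm(\ga-2B(\ga,\delta)\delta)$. By (b), the same holds in every contractible
triple, where positivity fixes the sign. This proves (d).
\end{proof}

A long move whose subword has root set $T$ will be called a move \emph{at} $T$.

\begin{remark}\label{order}
Let $T\in\mathcal I(w)$. A move at $T$ reverses the order of $T$. By (a) and
(d), any other braid move involves at most one root of $T$, and so preserves
that order. Hence $T$ occurs in just two orders as the expression varies, each
the reverse of the other. In particular, we may speak of the \emph{middle} and
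the two \emph{ends} of $T$.
\end{remark}

\section{Braid moves}

\subsection{Ready triples}

\begin{definition}
A triple $T\in\mathcal I(w)$ is \emph{ready} in an expression if the subword
running from one end of $T$ to the other has the form
\[
(s,\bx,t,\by,s), \tag{$*$}
\]
where the displayed $t$ is at the middle of $T$, $m(s,t)=3$, and all letters of
the (possibly empty) words $\bx$ and $\by$ commute with $s$.
\end{definition}

A consecutive triple is ready, by Proposition~\ref{calc}(b). Conversely, a
ready triple can be made consecutive by short moves that slide its two ends up
to its middle. The following lemma is the main step of the proof.

\begin{lemma}\label{persist}
Suppose that $T$ is ready in an expression, and apply one braid move. Then $T$
ceases to be ready if and only if the move is a long move at a triple $T'\ne T$
that meets $T$.
\end{lemma}

\begin{proof}
By Proposition~\ref{calc}(c), a short move changes the letter of no root,
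whereas a long move changes the letters of exactly the three roots it involves.

A short move can bring a new root between the ends of $T$ only by exchanging it
with an end, in which case its letter commutes with $s$. A move at $T$ leaves
$T$ consecutive. A move at a triple disjoint from $T$ takes place inside $\bx$,
inside $\by$ or outside $(*)$, and introduces no new letter there. In each of
these cases $T$ stays ready.

Now let the move be at a triple $T'\ne T$ that meets $T$. By
Proposition~\ref{calc}(d), they share just one root. If this root is an end of
$T$, then the two ends have different letters after the move. If it is the
middle, the move takes place inside $(\bx,t,\by)$, where $t$ occurs only once.
The move is therefore $(u,t,u)\to(t,u,t)$ for some $u$, and it leaves two
occurrences of $t$ between the ends. In neither case is $T$ still ready.
\end{proof}

\begin{example}
In type $A_3$, the reduced word $(s_1,s_3,s_2,s_3,s_1)$ has a ready triple $T$
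in positions $1,3,5$ and a ready triple $T'$ in positions $2,3,4$. The move at
$T'$ gives $(s_1,s_2,s_3,s_2,s_1)$, where two occurrences of $s_2$ separate the
ends of $T$.
\end{example}

\subsection{Comparing two expressions}

For expressions $\bs$ and $\bs'$, let $D(\bs,\bs')$ be the set of contractible
triples that they order oppositely. By Remark~\ref{order}, this set depends
only on the two commutation classes.

\begin{lemma}\label{sort}
Let $\bs$ be an expression.
\begin{enumerate}
\item[(a)] An expression $\bs'$ is commutation equivalent to $\bs$ if and only
if $D(\bs,\bs')=\emptyset$.
\item[(b)] A triple $T\in\mathcal I(w)$ is ready in $\bs$ if and only if
$D(\bs,\bs')=\{T\}$ for some expression $\bs'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ``only if'' statements follow from Remark~\ref{order}. For (b), make $T$
consecutive by short moves and then apply the move at $T$.

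For the converses, number the roots by their positions in $\bs'$, so that each
expression becomes a permutation. Let $\bu$ be the member of the commutation
class of $\bs$ whose permutation is lexicographically least. Consider a
\emph{descent} of $\bu$, that is, two adjacent roots whose numbers decrease.
These roots are nonorthogonal, since otherwise a short move would contradict
the choice of $\bu$. Some move in a sequence of braid moves from $\bu$ to
$\bs'$ changes their order, and by Proposition~\ref{calc}(a) that move is long.
So the two roots lie in a contractible triple, which $\bu$ and $\bs'$ order
differently. Thus
\begin{center}
\emph{each descent of $\bu$ is contained in a member of $D(\bs,\bs')$.}
\end{center}

If $D(\bs,\bs')=\emptyset$, then $\bu$ has no descents, and $\bu=\bs'$.

If $D(\bs,\bs')=\{T\}$, then the numbers of the three roots of $T$ decrease
along $\bu$. The stretch from either end of $T$ to its middle therefore
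contains a descent. That descent consists of two roots of $T$, so it is the
whole stretch. Hence $T$ is consecutive in $\bu$, and it is ready in $\bs$ by
Lemma~\ref{persist}.
\end{proof}

\section{Commutation classes and free braidedness}

\subsection{The main theorem}

The following statement contains \cite[Corollaries 4.1.2 and 4.2.4, Theorem
5.2.1]{GL1} and \cite[Theorem 2.2.1]{GL2}.

\begin{theorem}\label{main}
An element $w$ of a simply laced Coxeter group has at most $2^{N(w)}$
commutation classes. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $w$ has exactly $2^{N(w)}$ commutation classes;
\item[(ii)] every contractible triple is ready in every reduced expression
for $w$;
\item[(iii)] $w$ is freely braided.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an expression $\bs_0$ and put $F(\bs)=D(\bs_0,\bs)$. Then $D(\bs,\bs')$ is
the symmetric difference of $F(\bs)$ and $F(\bs')$. By Lemma~\ref{sort}(a), $F$
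induces an injection from the commutation classes to the subsets of
$\mathcal I(w)$. This gives the bound.

A nonempty family of subsets of a finite set contains all the subsets if and
only if it is closed under adding or removing any one element. By
Lemma~\ref{sort}(b), the image of $F$ has this property if and only if (ii)
holds. Thus (i) and (ii) are equivalent.

Each $T\in\mathcal I(w)$ is consecutive in some expression. There it is ready,
and the move at $T$ can be made. Since braid moves connect all expressions,
Lemma~\ref{persist} shows that $T$ is ready in every expression if and only if
no other member of $\mathcal I(w)$ meets it. Thus (ii) and (iii) are
equivalent.
\end{proof}

\subsection{Consecutive triples and commutation graphs}

We also recover the structure theorem \cite[Theorem 4.2.3]{GL1}.

\begin{corollary}
If $w$ is freely braided, then each of its commutation classes contains an
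expression in which every contractible triple is consecutive.
\end{corollary}

\begin{proof}
Start from any member of the class and take the triples in turn. Each is ready
by Theorem~\ref{main}, so we can slide its ends up to its middle. This does not
split a triple treated earlier, because the two roots that slide do not belong
to that triple and they land next to a root outside it.
\end{proof}

\begin{remark}
The \emph{commutation graph} of $w$ has the commutation classes as vertices,
two classes being adjacent when they have members that differ by a long move.
By Lemma~\ref{sort}, $F$ identifies this graph with an induced subgraph of the
$N(w)$-dimensional cube. It is therefore bipartite \cite[Proposition
4.3.1]{GL1}, and it is the whole cube exactly when $w$ is freely braided. For
freely braided permutations, Tenner \cite[\S7]{T} describes this cube in terms
of rhombic tilings.
\end{remark}

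\section{Arbitrary type}

Now let $(W,S)$ be any Coxeter system, with $\pi/\infty$ read as $0$. A long
move interchanges $s$ and $t$ in an alternating subword $(s,t,s,\dots)$ of
length $m(s,t)$, where $3\le m(s,t)<\infty$. The facts quoted in \S2.1 remain
true.

\subsection{Braid sets}

A \emph{braid set} of $w$ is the set of roots involved in a long move on some
expression. Let $N(w)$ be the number of braid sets, and call $w$ freely braided
if no two of them meet. In the simply laced case, the braid sets are the
contractible triples, by Proposition~\ref{calc}(b). The extension of
Theorem~\ref{main} beyond that case is due to Denoncourt \cite[\S5.3]{D}, who
formulates it with dihedral subsystems.

\begin{theorem}
An element $w$ of any Coxeter group has at most $2^{N(w)}$ commutation classes,
with equality if and only if it is freely braided.
\end{theorem}

\begin{proof}
Proposition~\ref{calc}(a) holds with the same proof. Let
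$2\le m=m(s,t)<\infty$, and put $c_k=\sin(k\pi/m)/\sin(\pi/m)$. By induction on
$k$, the $k$th root from the right in the alternating word $(\dots,t,s)$ of
length $m$ is $c_k\al_s+c_{k-1}\al_t$. Since $c_{m-k}=c_k$, interchanging $s$
and $t$ reverses this list, which gives Proposition~\ref{calc}(c). The product
of the word makes $\al_s$ and $\al_t$ negative, and hence makes every positive
root in their span negative. The roots involved in a braid move are therefore
all the positive roots in some plane. Consequently the root sets of two braid
moves either coincide or share at most one root, and each braid set $T$ occurs
in just two opposite orders, interchanged only by moves at $T$.

List $T$ from left to right as $\ga_1,\dots,\ga_m$. Call $T$ \emph{ready} if
the following two conditions hold. First, its letters alternate between two
generators $s,t$ with $m(s,t)=m$. Second, for $1<i<m$, each root other than
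$\ga_i$ strictly between $\ga_{i-1}$ and $\ga_{i+1}$ has a letter commuting
with their common letter.

A consecutive braid set is ready. Indeed, its roots are coplanar, so its
letters alternate by the linear independence argument in
Proposition~\ref{calc}; and $\cos(\pi/m(s,t))=B(\ga_1,\ga_2)=\cos(\pi/m)$.
Short moves, moves at $T$ and long moves disjoint from $T$ preserve readiness,
by the argument of Lemma~\ref{persist} applied to each
$\ga_{i-1},\ga_i,\ga_{i+1}$. A ready braid set can therefore be made
consecutive by short moves: slide $\ga_1$ to the right, and then
$\ga_3,\dots,\ga_m$ in turn to the left.

Suppose that $T$ is ready both before and after a move at a braid set $T'$ with
$T\cap T'=\{\ga_i\}$. If $i=1$, then in one of the two expressions $\ga_1$ is
immediately followed by another root of $T'$. That root precedes $\ga_2$, and
its letter does not commute with that of $\ga_1$, a contradiction. The case
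$i=m$ is symmetric. If $1<i<m$, the move takes place strictly between
$\ga_{i-1}$ and $\ga_{i+1}$, and leaves their common letter unchanged. The
original letter of $\ga_i$ does not commute with this letter, and it occurs at
least twice in the moved subword either before or after the move. This is again
a contradiction.

Thus Lemma~\ref{persist} holds for braid sets. The proofs of Lemma~\ref{sort}
and Theorem~\ref{main} now apply as written, except that the descent argument
for Lemma~\ref{sort}(b) is applied to each stretch from $\ga_i$ to $\ga_{i+1}$.
\end{proof}

\end{document}
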